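\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Pb{\mathbb{P}}
\def\n{\mathbf{n}}
\def\eps{\varepsilon}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\elaw}{\overset{\text{\rm(law)}}{=}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A renewal proof of persistence asymptotics]{A renewal proof of the persistence asymptotics for additive functionals of skew Bessel processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the time integral of a signed power of a skew Bessel process $Y$. A theorem of Profeta gives the exact asymptotics of the probability that $X$ stays below a fixed level for a long time. We give a short proof of this theorem. Restarting the process when the local time of $Y$ reaches $1$ yields a renewal equation for the tail of the passage time. Two Beta integrals identify the exponent, and Blackwell's theorem gives the limit. No integral transform, Wiener--Hopf factorization or a priori bound on the tail is needed.
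\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the result}
Fix $\delta\in(0,2)$ and $\eta\in(-1,1)$, and let $Y$ be the corresponding skew Bessel process, that is, the diffusion on $\R$ with generator $\frac12\frac{d}{dm}\frac{d}{ds}$, where
$$s(y)=\sgn(y)\,\frac{1-\eta\sgn(y)}{2-\delta}\,|y|^{2-\delta}\qquad\text{and}\qquad m(dy)=\frac{|y|^{\delta-1}}{1-\eta\sgn(y)}\,dy.$$
It is recurrent, it spends no time at $0$, and $|Y|$ is a Bessel process of dimension $\delta$. Given $\gamma>-\delta$ and $c>0$, we put $V_\gamma(y)=|y|^\gamma(\Un_{\{y>0\}}-c\Un_{\{y<0\}})$, with $V_\gamma(0)=0$. This function is locally $m$-integrable, so that
$$X_t=X_0+\int_0^tV_\gamma(Y_u)\,du,\qquad t\geq0,$$
is well defined. We write $\Pb_{(x,y)}$ for the law of the strong Markov process $(X,Y)$ issued from $(x,y)$, and $\Pb$ for $\Pb_{(0,0)}$. For $k>0$, the map $(X_t,Y_t)_{t\geq 0}\mapsto(k^{2+\gamma}X_{t/k^2},kY_{t/k^2})_{t\geq 0}$ sends $\Pb_{(x,y)}$ to $\Pb_{(k^{2+\gamma}x,ky)}$; we refer to this as scaling. The persistence problem (see the survey \cite{AuSi}) asks for the tail of
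$$T_b=\inf\{t>0,\ X_t=b\}.$$

For the integrated Brownian motion with an arbitrary starting point, the answer may be found in Groeneboom, Jongbloed and Wellner \cite{GJW}. Isozaki and Kotani \cite{IsKo} treated homogeneous functionals of Brownian motion, and Profeta \cite{Pro} those of skew Bessel processes, for $\delta\in[1,2)$ and $\gamma>0$. Berger, B\'ethencourt and Tardif \cite{BBT} then developed a general theory, which does not require exact scaling and applies to all the parameters considered here.

To state the result, set
$$p=\frac{2}{2+\gamma},\qquad \nu=\frac{2-\delta}{2+\gamma}\in(0,1),\qquad r=c^\nu\,\frac{1-\eta}{1+\eta},$$
and let $\beta$ be the unique solution in $(0,\nu)$ of
\begin{equation}\label{eq:beta}
\sin(\pi(\nu-\beta))=r\sin(\pi\beta),\qquad\text{that is,}\qquad\cot(\pi\beta)=\frac{r+\cos(\pi\nu)}{\sin(\pi\nu)}.
\end{equation}
The persistence exponent is
$$\theta=\frac{\beta}{p}\in\Big(0,1-\frac\delta2\Big).$$
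Finally, with $\sigma_0=\inf\{t\geq0,\ Y_t=0\}$ and $a_+=\max(a,0)$, let
$$h(x,y)=\E_{(0,y)}\big[(x-X_{\sigma_0})_+^\beta\big],\qquad x\geq0,\ y\in\R.$$

\begin{theorem}\label{theo:A}
There is a constant $\kappa\in(0,+\infty)$, depending only on $\delta,\eta,\gamma$ and $c$, such that
$$\Pb_{(x,y)}(T_b>t)\sim\kappa\,h(b-x,y)\,t^{-\theta},\qquad t\to+\infty,$$
whenever $x<b$ and $y\in\R$, or $x=b$ and $y<0$.
\end{theorem}

For $\delta\in[1,2)$ and $\gamma>0$, this is \cite[Theorem 1]{Pro}. Our contribution is the proof. The one in \cite{Pro} computes the Mellin transform of an overshoot through a complex Feynman--Kac formula, derives two-sided bounds by Mellin inversion, and ends with an $h$-transform. The one in \cite{BBT}, which builds on Isozaki \cite{Iso}, rests on a Wiener--Hopf factorization of a bivariate L\'evy process, a study of the excursion straddling an exponential time, and a Tauberian theorem. None of these steps is needed below. Unlike \cite{BBT}, however, we rely on exact scaling.

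The idea is to restart the process at the time $\tau_1$ when the local time of $Y$ at $0$ reaches $1$. By scaling, this gives an identity $T_1\elaw Q+MT$, where $T$ is a copy of $T_1$ independent of $(M,Q)$. Since $Q\leq\tau_1$, the additive term has a tail lighter than $t^{-\theta}$, and the only thing to compute is that $\E[M^\theta]=1$.

The ingredients are classical. Observing $X$ at the inverse local time goes back to \cite{Iso}. The relation $\E[M^\theta]=1$ expresses the known invariance of a power function for a stable process killed outside a half-line, see Silverstein \cite{Sil}. The passage from a random affine equation to a power tail is due to Kesten \cite{Kes}, Grincevi\v{c}ius \cite{Gri} and Goldie \cite{Gol}, and Section \ref{sec:2.3} follows Goldie's method. We prove both facts in full. The same principle was applied by Rivero \cite{Riv} to positive self-similar Markov processes, and by Jacob \cite{Jac} and Jabir and Profeta \cite{JaPr} to the absorption time of a bouncing Langevin particle; in \cite{Jac}, the tail of the first passage time is an input. We have not seen it used to prove Theorem \ref{theo:A}. The final reduction to $y=0$ is as in \cite{Pro}.

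\subsection{Excursions and first properties of $h$}
Under $\Pb$, let $(\tau_\ell)_{\ell\geq0}$ be the inverse local time of $Y$ at $0$. We use the following standard facts, see \cite[Chapter IV]{Ber} and \cite[Section 3]{PiYo}. The excursions $(e_\ell)$ of $Y$ away from $0$ form a Poisson point process, whose intensity $\n$ satisfies
\begin{equation}\label{eq:n}
\n(e\text{ reaches }y)=\frac{C_0}{|s(y)|},\qquad y\neq0,
\end{equation}
where $C_0>0$ is fixed by the normalization of the local time. After reaching $y$, the excursion evolves as $Y$ started from $y$ and stopped at $\sigma_0$.

Let $R(e)$ be the duration of $e$ and $I(e)=\int_0^{R(e)}V_\gamma(e(u))\,du$. Then
$$\tau_\ell=\sum_{u\leq\ell}R(e_u)\qquad\text{and}\qquad Z_\ell:=X_{\tau_\ell}=\sum_{u\leq\ell}I(e_u)$$
are L\'evy processes, and both sums converge absolutely. The L\'evy measure of $Z$ is $\Pi=\n(I\in\cdot\,)$. Throughout, $C$ denotes a finite positive constant which may change from line to line.

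\begin{lemma}\label{lem:exc}
For a suitable choice of $C_0$, the following holds.
\begin{enumerate}[\rm(1)]
\item For $z,t>0$, we have $\Pi((z,+\infty))=z^{-\nu}$, $\Pi((-\infty,-z))=rz^{-\nu}$ and $\n(R>t)=Ct^{\frac\delta2-1}$.
\item For each $y$, we have $\Pb_{(0,y)}(|X_{\sigma_0}|>z)=O(z^{-\nu})$ and $\Pb_{(0,y)}(\sigma_0>t)=O(t^{\frac\delta2-1})$.
\item If $x>0$, or if $x=0$ and $y<0$, then $0<h(x,y)<+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(u)=\Pb_{(0,1)}(X_{\sigma_0}>u)$. For a positive excursion $e$, the part of $I(e)$ accumulated after $e$ first reaches $y$ increases to $I(e)$ as $y\downarrow0$, and similarly for a negative one. Hence, by \eqref{eq:n} and scaling,
\begin{align*}
\Pi((z,+\infty))&=\lim_{y\downarrow0}\frac{C_0}{s(y)}\,G\Big(\frac{z}{y^{2+\gamma}}\Big)=\frac{C_0(2-\delta)K}{1-\eta}\,z^{-\nu},\\
\Pi((-\infty,-z))&=\lim_{y\downarrow0}\frac{C_0}{|s(-y)|}\,G\Big(\frac{z}{c\,y^{2+\gamma}}\Big)=\frac{C_0(2-\delta)K}{1+\eta}\,c^\nu z^{-\nu},
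\end{align*}
where $K=\lim_{u\to+\infty}u^\nu G(u)$ and all the limits are nondecreasing. In particular $K>0$. Also $K<+\infty$, since otherwise the continuous process $X$ would increase by more than $1$ on infinitely many disjoint subintervals of $[0,\tau_1]$. Choosing $C_0=\frac{1-\eta}{(2-\delta)K}$ gives the formulas for $\Pi$, and the bound $G(u)\leq Ku^{-\nu}$ gives the first half of (2). The statements on $R$ and $\sigma_0$ follow from the same computation with $\gamma=0$ and $c=1$.

Since $\beta<\nu$, (2) shows that $h$ is finite. Its positivity is clear when $y\leq0$, so let $x,y>0$. By scaling, there is $\eps\in(0,y)$ such that $\Pb_{(0,\eps)}(X_{\sigma_0}<x/2)>0$. On $[\eps,2y]$, the function $V_\gamma$ is bounded and $Y$ is a Brownian motion with bounded drift. By Girsanov's theorem, $Y$ has a positive probability to leave this interval through $\eps$ so quickly that $X$ gains less than $x/2$. The Markov property yields $\Pb_{(0,y)}(X_{\sigma_0}<x)>0$, whence $h(x,y)>0$.
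\end{proof}

By (1), $\tau$ is a stable subordinator of index $1-\frac\delta2>\theta$, and $Z$ is a stable process of index $\nu>\beta$ with jumps of both signs. Consequently (see \cite[Sections 24, 25 and 28]{Sat}), $Z_1$ has a density, and
\begin{equation}\label{eq:stable}
\Pb(Z_1>1)>0,\qquad\E[\tau_1^\theta]<+\infty,\qquad\E[|Z_1|^q]<+\infty\quad\text{for }0<q<\nu.
\end{equation}

\section{Proof of Theorem \ref{theo:A}}

We proceed as follows:
\begin{enumerate}[$i)$]
\item Sections \ref{sec:2.1} and \ref{sec:2.2} give the affine equation for $T_1$ and identify its exponent,
\item Section \ref{sec:2.3} turns this equation into the asymptotics of $\Pb(T_1>t)$,
\item Section \ref{sec:2.4} passes to an arbitrary starting point.
\end{enumerate}

\subsection{Restarting the process at time $\tau_1$}\label{sec:2.1}
We work under $\Pb$ and define
$$Q=T_1\wedge\tau_1>0\qquad\text{and}\qquad M=(1-Z_1)_+^{p}\,\Un_{\{\tau_1<T_1\}}.$$
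Note that $\Pb(M=0)>0$ by \eqref{eq:stable}. Equation \eqref{eq:beta} is used only through the next lemma, which is proved in Section \ref{sec:2.2}.

\begin{lemma}\label{lem:M}
We have $\E[M^\theta]=1$.
\end{lemma}

\begin{proposition}\label{prop:affine}
The time $T_1$ is a.s.\ finite and, if $T$ is a copy of $T_1$ independent of $(M,Q)$,
\begin{equation}\label{eq:affine}
T_1\elaw Q+MT.
\end{equation}
\end{proposition}

\begin{proof}
On $\{\tau_1\geq T_1\}$, we have $Q=T_1$ and $M=0$. On $\{\tau_1<T_1\}$, we have $Q=\tau_1$, and at this stopping time the process is at $(Z_1,0)$, with $Z_1<1$. By translation and scaling, $T_1$ under $\Pb_{(z,0)}$ is distributed as $(1-z)^pT$ for $z<1$. The strong Markov property thus gives \eqref{eq:affine}, with the convention $0\cdot\infty=0$. In particular $\Pb(T=\infty)=\Pb(M>0)\,\Pb(T=\infty)$, so that $\Pb(T=\infty)=0$.
\end{proof}

\subsection{Computation of $\E[M^\theta]$}\label{sec:2.2}
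Let $f(a)=a_+^\beta$ and $\xi=1-Z$. We first check that the downward and upward jumps of $f(\xi)$ balance. By Lemma \ref{lem:exc} and an integration by parts,
\begin{align*}
\int_0^{+\infty}\big(1-f(1-z)\big)\Pi(dz)&=\beta\int_0^1(1-z)^{\beta-1}z^{-\nu}dz=\beta\,\frac{\Gamma(1-\nu)\Gamma(\beta)}{\Gamma(1-\nu+\beta)},\\
\int_{-\infty}^0\big(f(1-z)-1\big)\Pi(dz)&=r\beta\int_0^{+\infty}(1+z)^{\beta-1}z^{-\nu}dz=r\beta\,\frac{\Gamma(1-\nu)\Gamma(\nu-\beta)}{\Gamma(1-\beta)}.
\end{align*}
Since $\Gamma(u)\Gamma(1-u)=\pi/\sin(\pi u)$, the ratio of the second line to the first is $r\sin(\pi\beta)/\sin(\pi(\nu-\beta))$, which equals $1$ by \eqref{eq:beta}. By homogeneity, we obtain for every $a>0$
\begin{equation}\label{eq:balance}
\int_\R\big(f(a-z)-f(a)\big)\Pi(dz)=0\qquad\text{and}\qquad\int_\R\big|f(a-z)-f(a)\big|\,\Pi(dz)=Ca^{\beta-\nu}.
\end{equation}

Now let $\Lambda=1\wedge\inf\{\ell\geq0,\ \xi_\ell\leq0\}$. The compensation formula \cite[Section O.5]{Ber} states that
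\begin{equation}\label{eq:comp}
\E\Big[\sum_{\ell\leq\Lambda}F(\xi_{\ell-},\xi_\ell)\Big]=\E\Big[\int_0^\Lambda d\ell\int_\R F(\xi_\ell,\xi_\ell-z)\,\Pi(dz)\Big],
\end{equation}
where the sum runs over the jump times of $\xi$. It holds for Borel $F\geq0$, hence for signed $F$ as soon as both sides are finite for $|F|$.

For $F(u,v)=\Un_{\{u\leq0\}}$, the right-hand side vanishes, so a.s.\ no jump during $[0,\Lambda]$ starts from $0$. Therefore, if $\ell\leq\Lambda$ and $\xi_\ell>0$, all the values and left limits of $\xi$ on $[0,\ell]$ are positive, and $\inf_{[0,\ell]}\xi>0$. This has two consequences.

First, $X$ is monotone on each excursion interval, so that $\min_{[0,\tau_1]}(1-X)=\inf_{[0,1]}\xi$. The events $\{\tau_1<T_1\}$ and $\{\xi_\Lambda>0\}$ thus coincide a.s. On them $\Lambda=1$, and so $M^\theta=f(\xi_\Lambda)$.

Second, $f$ is $C^1$ on $(0,+\infty)$ and $\xi$ is a pure jump path of finite variation. By the chain rule, $f(\xi_\ell)-1$ is the sum of the jumps of $f(\xi)$ on $[0,\ell]$, for each $\ell<\Lambda$. Letting $\ell\uparrow\Lambda$ and adding the possible jump at $\Lambda$, we get
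\begin{equation}\label{eq:sum}
M^\theta=f(\xi_\Lambda)=1+\sum_{\ell\leq\Lambda}\big(f(\xi_\ell)-f(\xi_{\ell-})\big).
\end{equation}

It remains to take expectations. At most one jump during $[0,\Lambda]$ lands in $(-\infty,0]$, so \eqref{eq:comp} with $F(u,v)=\Un_{\{v\leq0\}}$ gives $\E\big[\int_0^\Lambda\xi_\ell^{-\nu}d\ell\big]\leq1$. As $a^{\beta-\nu}\leq1+a^{-\nu}$ and $\Lambda\leq1$, the second half of \eqref{eq:balance} shows that both sides of \eqref{eq:comp} are finite for $F(u,v)=|f(v)-f(u)|$. We may thus take $F(u,v)=f(v)-f(u)$. By the first half of \eqref{eq:balance}, the sum in \eqref{eq:sum} has mean zero, and Lemma \ref{lem:M} is proved. \qed

\subsection{The asymptotics of $T_1$}\label{sec:2.3}
We use Blackwell's renewal theorem (\cite{Bla}, see also \cite[Sections VI.10 and XI.9]{Fel}): \emph{if $\mu$ is a non-arithmetic probability measure on $\R$ with finite mean $\bar\mu>0$, and $U=\sum_{n\geq0}\mu^{*n}$, then for each $\eps>0$ the function $u\mapsto U((u,u+\eps])$ is bounded on $\R$ and tends to $\eps/\bar\mu$ as $u\to+\infty$.}

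\begin{proposition}\label{prop:tail}
With the notation of Proposition \ref{prop:affine} and the convention $0\log0=0$,
$$\lim_{t\to+\infty}t^\theta\,\Pb(T_1>t)=\kappa:=\frac{\E\big[(Q+MT)^\theta-(MT)^\theta\big]}{\theta\,\E[M^\theta\log M]}\in(0,+\infty).$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:M}, $\mu(du)=\E[M^\theta\Un_{\{M>0,\ \log M\in du\}}]$ is a probability measure on $\R$. It has no atoms since $Z_1$ has a density, and it has a finite first moment by \eqref{eq:stable} with $q\in(\beta,\nu)$. Its mean $\bar\mu=\E[M^\theta\log M]$ is positive, because $a\log a\geq a-1$ gives
$$\theta\bar\mu\geq\E\big[(M^\theta-1)\Un_{\{M>0\}}\big]=\Pb(M=0)>0.$$
For $u\in\R$, set
$$\phi(u)=e^{\theta u}\,\Pb(T>e^u)\qquad\text{and}\qquad g(u)=e^{\theta u}\,\Pb(MT\leq e^u<Q+MT).$$
By Tonelli's theorem, the inequality $\theta<1$ and \eqref{eq:stable},
$$0<\theta\int_\R g(u)\,du=\E\big[(Q+MT)^\theta-(MT)^\theta\big]\leq\E[Q^\theta]\leq\E[\tau_1^\theta]<+\infty.$$
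Hence $\kappa=\bar\mu^{-1}\int_\R g$ is finite and positive.

Since $\phi*\mu(u)=e^{\theta u}\,\Pb(MT>e^u)$, identity \eqref{eq:affine} is the renewal equation
$$\phi=g+\phi*\mu.$$
The bound $\phi(u)\leq e^{\theta u}$ gives $\phi*\mu^{*n}(u)\leq e^{\theta u}\,\Pb(M>0)^n\to0$, so iterating the equation yields $\phi=g*U$. By Blackwell's theorem and dominated convergence,
$$\int_u^{u+\eps}\phi(v)\,dv=\int_\R g(v)\,U\big((u-v,u-v+\eps]\big)\,dv\xrightarrow[u\to+\infty]{}\eps\kappa.$$
Finally, as $t\mapsto\Pb(T>t)$ is nonincreasing,
$$e^{-\theta\eps}\phi(u+\eps)\leq\frac1\eps\int_u^{u+\eps}\phi(v)\,dv\leq e^{\theta\eps}\phi(u).$$
All the limit points of $\phi$ at $+\infty$ therefore lie in $[e^{-\theta\eps}\kappa,e^{\theta\eps}\kappa]$, and we let $\eps\downarrow0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{theo:A}}\label{sec:2.4}
Let $(x,y)$ be as in the theorem. Under $\Pb_{(x,y)}$, put $D=(b-X_{\sigma_0})_+^p$, and let $T$ be an independent random variable with the law of $T_1$ under $\Pb$. By Lemma \ref{lem:exc}, $\E_{(x,y)}[D^\theta]=h(b-x,y)$ is finite and positive. Since $X$ is strictly monotone on $[0,\sigma_0]$, we have $\{\sigma_0<T_b\}=\{X_{\sigma_0}<b\}$. Restarting at time $\sigma_0$ as in Proposition \ref{prop:affine}, we get $T_b\elaw(T_b\wedge\sigma_0)+DT$. Hence, for $\eps\in(0,1)$,
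\begin{equation}\label{eq:sandwich}
\Pb_{(x,y)}(DT>t)\leq\Pb_{(x,y)}(T_b>t)\leq\Pb_{(x,y)}\big(DT>(1-\eps)t\big)+\Pb_{(x,y)}(\sigma_0>\eps t).
\end{equation}
The last term is $o(t^{-\theta})$ by Lemma \ref{lem:exc}, since $\theta<1-\frac\delta2$. The function $\phi$ satisfies $\phi(u)\leq e^{\theta u}$ and tends to $\kappa$ at $+\infty$, so it is bounded. By dominated convergence,
$$t^\theta\,\Pb_{(x,y)}(DT>t)=\E_{(x,y)}\big[D^\theta\,\phi(\log(t/D))\,\Un_{\{D>0\}}\big]\xrightarrow[t\to+\infty]{}\kappa\,h(b-x,y).$$
Multiplying \eqref{eq:sandwich} by $t^\theta$, and letting $t\to+\infty$ and then $\eps\downarrow0$, we obtain Theorem \ref{theo:A}. \qed

\end{document}
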